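\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{example}{Example}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Pf}{\mathbf{P}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator*{\osc}{osc}

\title{Age-dependent branching processes with infinite mean,\\ synchronisation and the Eve property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the almost-sure growth of Bellman--Harris processes with infinite mean, for offspring laws with a regular tail and for every continuous lifetime law bounded away from zero. An explicit integral test separates two regimes. When the integral diverges, each surviving family is asymptotically a random time shift of one deterministic curve, and a single ancestor overwhelms the population. When it converges, the generations remain synchronised forever, although the lifetimes are non-lattice. The limit is then a non-constant random periodic function, and with positive probability the ancestors take turns in overwhelming the population. For uniform or shifted exponential lifetimes, the transition occurs when the offspring mean truncated at $x$ is about $\exp(\sqrt{\log x})$.
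\end{abstract}

\section{Introduction and main result}

In a Bellman--Harris process, each individual lives for a random time $W$ and is then replaced by a random number $\xi$ of children, all these variables being independent. When $1<\EE[\xi]<\infty$ and $W$ is non-lattice, the generations desynchronise. The population size, divided by a deterministic function, converges almost surely, and every ancestor whose family survives keeps a positive share of the population; see Athreya and Ney \cite{AN}, Nerman \cite{Nerman}, Cohn \cite{Cohn} and Schuh \cite{Schuh}.

When $\EE[\xi]=\infty$, the limit theory was built for Markov processes, by Grey \cite{Grey}, Schuh and Barbour \cite{SB} and Davies \cite{Davies} among others. The normalisation becomes non-linear. For non-explosive continuous-state branching processes with infinite mean, Duquesne and Labb\'e \cite{DL} proved that the population concentrates on the progeny of one ancestor. Foucart and Ma \cite{FM} explained this concentration. Each family has a random growth parameter, the renormalised population converges to the maximum of these parameters, and the records form a chain of \emph{super-individuals}, each of which overwhelms its predecessors.

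We ask whether this picture survives when individuals have to reach a positive age before they reproduce. The growth of such processes is posed as an open problem by Komj\'athy \cite[Section 1.3]{Kom}. We show that the picture survives up to a sharp threshold, beyond which a different one takes over.

Throughout the article, $\xi$ is finite, $\EE[\xi]=\infty$, the law of $W$ has no atoms, and the minimum $a$ of its support is positive. In particular there is no explosion. Let $Z^1,Z^2,\dots$ be independent processes, each started from one newborn ancestor, where $Z^i_t$ counts the individuals alive at time $t$. Set $X_t(k)=Z^1_t+\dots+Z^k_t$. The following notions are those of \cite{FM} and \cite{DL}.

\begin{definition}
The ancestor $i$ is a super-individual if $Z^i$ survives and $X_t(i-1)/Z^i_t\to0$. It is the Eve of $X(k)$ if $i\le k$ and $Z^i_t/X_t(k)\to1$. The Eve property holds if, for every $k$, the process $X(k)$ has an Eve almost surely on survival.
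\end{definition}

Define the truncated mean and its logarithmic derivative by
\[
m(x)=\EE[\xi\wedge x],\qquad \varepsilon(x)=\frac{x\,\PP(\xi>x)}{m(x)}\in(0,1].
\]
We make two assumptions on the tail of $\xi$, where $\osc$ stands for supremum minus infimum.
\begin{itemize}
\item[(H1)] $\sum_{j\ge0}\osc_{[e^j,e^{j+1}]}\varepsilon<\infty$, and the limit $\varepsilon(\infty)$ is smaller than $1$.
\item[(H2)] $\log m(x)\ge(\log\log\log x)^4$ for large $x$.
\end{itemize}
The first one is a bounded variation condition. The second one only discards truncated means of extremely slow growth. Both hold when $\PP(\xi>n)$ is, for large $n$, a constant multiple of $n^{-b}$ with $0<b\le1$, of $n^{-1}(\log n)^b$ with $b>-1$, or of $n^{-1}\exp((\log n)^b)$ with $0<b<1$. Indeed, in these cases $\varepsilon(x)$ is eventually monotone up to an error $O(1/x)$.

For large $x$, let $\alpha(x)$ be the Malthusian parameter attached to the mean $m(x)$. Let $\beta(q)$ be the mean generation length at growth rate $q$. That is,
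\[
m(x)\,\EE\big[e^{-\alpha(x)W}\big]=1,\qquad \beta(q)=\frac{\EE[We^{-qW}]}{\EE[e^{-qW}]}.
\]
Fix a large $x_0$. The normalising function and the test integral are
\begin{align}
\Lambda(z)&=\int_{x_0}^{z\vee x_0}\frac{\varepsilon(x)}{|\log(1-\varepsilon(x))|}\,\frac{\dd x}{x\,\alpha(x)},\label{clock}\\
I(\delta)&=\int_{x_0}^\infty\Big[\beta\big((1-\delta)\alpha(x)\big)-\beta\big((1+\delta)\alpha(x)\big)\Big]\frac{\dd x}{x\,\alpha(x)},\qquad 0<\delta<1.\label{test}
\end{align}

\begin{theorem}\label{main}
Assume \emph{(H1)} and \emph{(H2)}.
\begin{itemize}
\item[i)] Suppose that $I(\delta)=\infty$ for every $\delta$. Then, almost surely, for all $i$ and $k$,
\[
\Lambda(Z^i_t)-t\underset{t\to\infty}{\longrightarrow}Y_i,\qquad
\Lambda(X_t(k))-t\underset{t\to\infty}{\longrightarrow}\max_{i\le k}Y_i .
\]
The variable $Y_i$ is finite when $Z^i$ survives, equals $-\infty$ otherwise, and has no atom in $\mathbb R$. The Eve property holds, the Eve being the index of the maximum. The super-individuals are the indices of the strict records of $(Y_i)$ above $-\infty$.

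\item[ii)] Suppose that $I(\delta)<\infty$ for some $\delta$. There are deterministic times $t_n$, with $t_{n+1}-t_n\to a$, and i.i.d.\ non-decreasing right-continuous random functions $\Phi_i$ on $\mathbb R$ such that, almost surely,
\[
\Lambda(Z^i_{t_n+u})-t_n\underset{n\to\infty}{\longrightarrow}\Phi_i(u),\qquad
\Lambda(X_{t_n+u}(k))-t_n\underset{n\to\infty}{\longrightarrow}\max_{i\le k}\Phi_i(u)
\]
at every $u$ where the functions involved are continuous. On extinction $\Phi_i\equiv-\infty$. Moreover:
\begin{itemize}
\item[a)] Almost surely on the survival of $Z^i$, the function $u\mapsto\Phi_i(u)-u$ is finite, $a$-periodic and not constant.
\item[b)] The Eve property fails. For every $k\ge2$, with positive probability,
\[
\limsup_{t\to\infty}\frac{Z^i_t}{X_t(k)}=1\quad\text{and}\quad\liminf_{t\to\infty}\frac{Z^i_t}{X_t(k)}=0\qquad\text{for all }i\le k.
\]
\item[c)] Let $T_n(r)=\inf\{t:\Lambda(X_t(k))\ge t_n+r\}$. Almost surely on the survival of $X(k)$, for Lebesgue-almost every $r$ there is an ancestor $\mathsf e(r)=\mathsf e(r+a)$ whose share of $X(k)$ at time $T_n(r)$ tends to $1$.
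\end{itemize}
\end{itemize}
\end{theorem}

If the ancestors are placed at the atoms of a Poisson process on the half-line, the limit in i) is an extremal process, as in \cite{FM}. In ii) it becomes a running maximum of random functions, and the Eve is replaced by a family of Eves indexed by a circle. For the usual lifetime laws, the test involves the offspring law only.

\begin{corollary}\label{cor}
Assume \emph{(H1)}, \emph{(H2)}, and that $x\mapsto\PP(W\le a+x)$ varies regularly at $0$ with a positive index. Then the Eve property holds if and only if
\[
\int^{\infty}\frac{\dd x}{x\,(\log m(x))^2}=\infty .
\]
\end{corollary}

For instance, let $W$ be uniform on $[1,2]$, or equal to $1$ plus an exponential variable, and let $\PP(\xi>n)=n^{-1}\exp((\log n)^b)$ for large $n$, with $0<b<1$. The Eve property holds exactly when $b\le1/2$. The transition thus takes place among tails which all vary regularly with index $-1$.

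The test has the following heuristic meaning. A family of size $x$ grows through lines of descent whose lifetimes are exponentially tilted at rate $\alpha(x)$. Changing this rate by a factor $1\pm\delta$ moves the dates of the next generations, and the growth lost, measured by $\Lambda$, is at most $\delta$ times the displacement. Up to a constant, $I(\delta)$ is the total displacement available. If it is infinite, an advantage held at one phase of the generation cycle spreads to all phases at negligible cost. If it is finite, the advantage stays where it is. The mechanism is analogous to the decay of periodic solutions of convex conservation laws found by Lax \cite{Lax}.

Earlier work on age-dependent processes with infinite mean deals mostly with explosion; see Amini, Devroye, Griffiths and Olver \cite{ADGO}, Komj\'athy \cite{Kom}, and Alsmeyer, Kolesko, Meiners and Stonner \cite{AKMS}. Lifetimes of the form $a+W'$ were studied by Baroni, van der Hofstad and Komj\'athy \cite{BHK}. They relate the tightness of weighted distances in power-law random graphs to the explosion of the process with lifetimes $W'$. In \cite{Kom}, a behaviour close to that of Galton--Watson processes is predicted when that process explodes, and the other case is left open. Theorem \ref{main} covers both cases (Example \ref{power}). We do not treat $a=0$, nor offspring laws with irregular tails such as those appearing in \cite{SB}.

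Three classical tools are used. The supermartingale of Lemma \ref{upper} is modelled on the martingale of \cite{Grey}. Lemmas \ref{upper} and \ref{key} compare non-linear means through their risk aversion, in the manner of Pratt \cite{Pratt}. Lemma \ref{steer} treats an exponential tilt as a control with an entropy cost, as in Dupuis and Ellis \cite{DE}.

Section \ref{prelim} studies the tilted lifetimes and the function $\Lambda$. Section \ref{passage} contains the bounds common to both regimes. Theorem \ref{main}-i) is proved in Section \ref{desync}. Theorem \ref{main}-ii) is proved in Section \ref{sync}, which ends with Corollary \ref{cor} and with examples, including the offspring law of Neveu.

\section{Preliminaries}\label{prelim}

\textbf{Notation.} By a change of time unit we take $a=1$. The letters $c,C$ denote positive constants. A function $\omega\ge0$, defined near $+\infty$, is \emph{summable} if $\sum_n\sup_{[n,n+1]}\omega<\infty$. A function $f$ is \emph{slow} if $\sum_n\osc_{[n,n+1]}f<\infty$. The letter $\omega$ denotes a deterministic summable function, which may change from line to line. We use the following elementary facts.
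\begin{itemize}
\item[-] Bounded monotone functions are slow.
\item[-] If $f$ is slow, then $t\mapsto\osc_{[t-C,t+C]}f$ is summable. So is $t\mapsto\sup_{[t-C,t+C]}\omega$.
\item[-] Let $f\ge0$ be slow and let $(s_j)$ have increments in $[1,2]$. Then $f$ is summable if and only if it is integrable, and if and only if $\sum_jf(s_j)<\infty$.
\item[-] If $y'\ge1$ and $f$ is slow (or summable), then so is $f\circ y$.
\end{itemize}
Since $\alpha(x)\to\infty$, we have $\Lambda(Cz)-\Lambda(z)\to0$ as $z\to\infty$. Hence $\Lambda$ asymptotically turns finite sums into maxima, and
\begin{equation}\label{ratio}
z'\to\infty\ \text{ and }\ \liminf\,\big(\Lambda(z')-\Lambda(z)\big)>0\quad\Longrightarrow\quad z/z'\to0 .
\end{equation}

\subsection{Tilted lifetimes}

Set $\kappa(q)=-\log\EE[e^{-qW}]$ and $\gamma(q)=\kappa(q)/q$. Let $\PP_q$ be the law of $W$ tilted by $e^{\kappa(q)-qW}$. Its mean is $\beta(q)=\kappa'(q)$ and its variance is $\sigma^2(q)=-\beta'(q)$. Both $\beta$ and $\gamma$ decrease to $1$ as $q\to\infty$. Put
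\[
d_\delta(q)=\beta((1-\delta)q)-\beta((1+\delta)q),
\]
and write $\mathrm{KL}$ for relative entropy.

\begin{lemma}\label{tilt}
Let $0<\delta<1$.
\begin{itemize}
\item[i)] $\PP_q(W>w)\le e^{-q(w-\gamma(q))}$.
\item[ii)] If $|\lambda|\le\delta q$, then $\log\EE_q[e^{\lambda(W-\beta(q))}]$ and $\mathrm{KL}(\PP_{q+\lambda}\,|\,\PP_q)$ are at most $|\lambda|\,d_\delta(q)$.
\item[iii)] As $q\to\infty$, we have $\sup_{|\lambda|\le\delta q}\sigma^2(q+\lambda)=o(d_\delta(q))$ and $\log\sigma^2(q)=o(q)$.
\end{itemize}
\end{lemma}

\begin{proof}
Point i) follows from the form of the density. The two quantities in ii) equal $\int_{q-\lambda}^q(\beta(s)-\beta(q))\,\dd s$ and $\int_q^{q+\lambda}(\beta(s)-\beta(q+\lambda))\,\dd s$, which gives the bound. For iii), take an independent copy $W'$ of $W$ and write
\[
2\sigma^2(q)=\EE\big[(W-W')^2e^{-q(W+W'-2)}\big]\big/\EE\big[e^{-q(W-1)}\big]^2 .
\]
Both expectations are Laplace transforms of measures on $[0,\infty)$. These measures charge every neighbourhood of $0$, because $W$ has no atoms, so after tilting and normalisation they concentrate at $0$. Hence $\sigma^2(q+s)/\sigma^2(q)\to1$ locally uniformly in $s$. Both claims follow, as $d_\delta(q)$ is the integral of $\sigma^2$ over an interval of length $2\delta q$ containing $q+\lambda$.
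\end{proof}

\subsection{The normalising function}

Let $h(u)=1-\EE[(1-u)^\xi]$ for $u\in[0,1]$. It is increasing, and $h(u)/u\to\infty$ as $u\to0$. The next lemma shows that, in the scale given by $\Lambda$, the map $h$ is a translation up to a summable error.

\begin{lemma}\label{abel}
There is an increasing convex $C^1$ function $y$, defined near $+\infty$, with the following properties. Set $p=y'$ and $v(t)=\int_t^\infty e^{-y(s)}\dd s$.
\begin{itemize}
\item[i)] For large $t$, we have $-v'(t)/v(t)\ge p(t)\ge\frac12(\log\log t)^4$.
\item[ii)] $I(\delta)<\infty$ if and only if the slow function $d_\delta\circ p$ is summable.
\item[iii)] For $f=e^{-y}$ and for $f=v$, we have $\Lambda(1/f(t))-t\to0$, and for large $t$
\begin{equation}\label{translation}
f\big(t-\gamma(p(t))+\omega(t)\big)\le h(f(t))\le f\big(t-\gamma(p(t))-\omega(t)\big).
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
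\emph{Step 1: construction.} Set $\ell(z)=\log m(e^z)$, $\bar\varepsilon(z)=\varepsilon(e^z)$ and $\bar\alpha(z)=\alpha(e^z)$. Then $\ell'=\bar\varepsilon$ almost everywhere and $\bar\alpha=\ell/\gamma(\bar\alpha)\sim\ell$. By (H1), the function $\bar\varepsilon$ is slow and eventually at most $1-c$. So $F(z)=z-\ell(z)$ has an increasing inverse $H$ near $+\infty$, and
\begin{equation}\label{H}
H(z)-z=\ell(H(z)),\qquad \ell(H(z))-\ell(z)=\int_z^{H(z)}\bar\varepsilon\le(1-c)\,\ell(H(z)).
\end{equation}
In particular $\ell\circ H\asymp\ell$. Let $V$ be a primitive of the continuous non-increasing function
\[
V'(z)=\int_0^1\bar\alpha(z)^{s-1}\,\bar\alpha(H(z))^{-s}\,\dd s .
\]
We have $V'(z)\asymp1/\ell(z)\ge1/z$. Thus $y=V^{-1}$ is convex, is defined near $+\infty$, and satisfies $p\asymp\ell\circ y$. The derivative of $\log(\ell\circ y)$ is then of order $\bar\varepsilon\circ y$, so that $p(t+1)\le Cp(t)$. By (\ref{H}), the function $V\circ H-V$ is bounded, whence
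\begin{equation}\label{window}
y(t-C)\le F(y(t))\le H(y(t))\le y(t+C),\qquad \bar\alpha(y(t))\le p(t)\le\bar\alpha(y(t+C)).
\end{equation}
Since $y(t)\ge t$ for large $t$, (H2) gives the lower bound on $p$ in i). By (\ref{window}), the function $|f\circ p-f\circ\bar\alpha\circ y|$ is summable for every bounded monotone $f$. Now $d_\delta$ is a difference of two such functions, and $\dd t\asymp\dd z/\bar\alpha(z)$ for $z=y(t)$. This proves ii).

\emph{Step 2: the action of $F$.} Fix a large $t$. Put $z=y(t)$, $\epsilon=\bar\varepsilon(z)$, $\gamma_t=\gamma(p(t))$ and
\[
g=\int_0^1(1-\epsilon)^s\dd s=\frac{\epsilon}{|\log(1-\epsilon)|}.
\]
By (\ref{window}), on $[F(z),H(z)]$ we have $\bar\varepsilon=\epsilon+O(\omega(t))$ and $\gamma(\bar\alpha)=\gamma_t+O(\omega(t))$. For $z'=z-x\ell(z)$ with $x\in[0,1]$, this and (\ref{H}) give
\[
\frac{\ell(z')}{\ell(z)}=1-\epsilon x+O(\omega(t)),\qquad\frac{\ell(z')}{\ell(H(z'))}=1-\epsilon+O(\omega(t)).
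\]
Therefore
\begin{equation}\label{Vprime}
V'(z')=\big(1+O(\omega(t))\big)\frac{\gamma_t\,g}{\ell(z)(1-\epsilon x)} .
\end{equation}
At $x=0$, this says that the derivative of $\Lambda(e^{y(t)})$ is $1+O(\omega(t))$. We choose the primitive $V$ so that $\Lambda(e^{y(t)})-t\to0$. Integrating (\ref{Vprime}), with $\int_0^1(1-\epsilon x)^{-1}\dd x=1/g$, we get
\begin{equation}\label{VF}
V(F(y(t)))=t-\gamma_t+O(\omega(t)).
\end{equation}

\emph{Step 3: from $F$ to $h$.} Let $\mathbf e$ be an independent standard exponential variable. Since $1-e^{-x}=\EE[x\wedge\mathbf e]$, we have $u\,\EE[m(\mathbf e/u)]\le h(u)\le u\,m(1/u)$. Jensen's inequality and the bound $\PP(\log\mathbf e<-r)\le e^{-r}$ yield
\[
0\le-\log h(e^{-z})-F(z)\le\ell(z)-\EE[\ell(z+\log\mathbf e)]\le\int_0^\infty\bar\varepsilon(z-r)e^{-r}\dd r\le\bar\varepsilon(z)+\omega(z).
\]
In the last step, $\omega(z)$ is a multiple of $\sum_{i\ge0}e^{-i}\osc_{[\lfloor z\rfloor-i,\lfloor z\rfloor-i+1]}\bar\varepsilon$. Next, $(\bar\varepsilon/\ell)\circ y$ is summable. Indeed, bounding $\bar\varepsilon$ by its oscillation plus its average over $[y(n),y(n+1)]$, we get on $[n,n+1]$
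\[
(\bar\varepsilon/\ell)\circ y\le\osc_{[n,n+1]}(\bar\varepsilon\circ y)+C\Big(\frac1{\ell(y(n))}-\frac1{\ell(y(n+1))}\Big).
\]
As $V'\asymp1/\ell$, we may replace $F(y(t))$ by $-\log h(e^{-y(t)})$ in (\ref{VF}). This proves iii) for $f=e^{-y}$.

\emph{Step 4: the function $v$.} We have $v=je^{-y}$, where $j(t)=\int_0^\infty V'(y(t)+x)e^{-x}\dd x$. The function $j$ is non-increasing and $c/p\le j\le1/p$. Since $-v'/v=1/j$, point i) is complete.

Put $L=-\log j$ and write $v(t)=e^{-y(t+\vartheta(t))}$. For large $t$, we have $L(t)/p(t+1)\le\vartheta(t)\le L(t)/p(t)$. Hence $\vartheta\to0$, and
\begin{align*}
\osc_{[n,n+1]}\vartheta&\le\frac{L(n+1)-L(n)}{p(n)}+L(n)\Big(\frac1{p(n)}-\frac1{p(n+2)}\Big)\\
&\le C\big(j(n)-j(n+1)\big)+C\big(p(n)^{-1/2}-p(n+2)^{-1/2}\big).
\end{align*}
Thus $\vartheta$ is slow, and iii) for $v$ follows from iii) for $e^{-y}$.
\end{proof}

\subsection{Population model}

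It is convenient to start from finitely many \emph{founders}, which are individuals alive from time $-\infty$ with prescribed death times. We write $\Pf_s$ for the law of the process with one founder dying at time $s$. An ancestor born at time $0$ is treated as a founder dying at the independent time $W$.

Let $\mathcal G_t$ be generated by the offspring numbers of the individuals dead by time $t$ and the death times of those born by time $t$. Given $\mathcal G_t$, the individuals alive at $t$ act as independent founders, and the same holds at stopping times. Define
\[
N(t)=\max_{s\le t}\#\{\text{deaths in }(s-1,s]\},\qquad\tau(r)=\inf\{t:N(t)\ge1/v(r)\}.
\]
Since $W\ge1$, all the individuals who die in $(s-1,s]$ are alive at time $s-1$. Thus $\tau(r)-1$ is a stopping time.

For every $n$, each death has a fixed positive probability of producing $n$ children who die within one unit of time of each other. Hence all the $\tau(r)$ are finite almost surely on survival. With several founders, $N$ lies between the maximum and the sum of the functions $N$ of their families.

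\begin{lemma}\label{NZ}
For one ancestor born at time $0$, we have $Z_t\ge N(t+1)-N(t)$. Moreover, for each $\eta>0$, we have $Z_t=O(N(t+1+\eta))$ almost surely on the event that $\Lambda(N(t))-t$ is bounded on $[0,\infty)$.
\end{lemma}

\begin{proof}
Let $t<s\le t+1$. Among the individuals dying in $(s-1,s]$, at most $N(t)$ are dead at time $t$, and the others are alive at time $t$. This is the first claim.

Let $B_t$ and $D_t$ count the births and the deaths up to time $t$. Listed in order of birth, the lifetimes are i.i.d., and $\PP(W\le1+\eta)>0$. The law of large numbers gives $Z_t\le B_t=O(D_{t+1+\eta})$. Furthermore $\Lambda(z')-\Lambda(z)\le C\log(z'/z)$ for $1\le z\le z'$. On the stated event, it follows that $N(t-j)=O(e^{-cj}N(t))$ uniformly in $0\le j\le t$. Hence $D_t\le\sum_{j\le t}N(t-j)=O(N(t))$.
\end{proof}

\section{Bounds on the growth}\label{passage}

\subsection{Upper bound}

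\begin{lemma}\label{upper}
Let $\chi$ be a function such that $|\chi|\le1/4$ and $t+\chi(t)$ is non-decreasing. Assume that, for some summable $\omega_0$ and all large $s$,
\begin{equation}\label{chi}
-\frac1q\log\EE_q\big[e^{-q\chi(s+W)}\big]\ge\chi(s)-\omega_0(s),\qquad\text{where }q=p(s+3).
\end{equation}
Then, as $s\to\infty$,
\[
\Pf_s\Big(\exists t\ge s:\ N(t)\ge e^{y(t+\chi(t))}\Big)\le2e^{-y(s+\chi(s)-o(1))}.
\]
The term $o(1)$ depends on $\chi$ only through $\omega_0$.
\end{lemma}

\begin{proof}
For a summable $\omega_1$ chosen below, put
\[
\psi(s)=\chi(s)-\sum_{j\ge\lfloor s\rfloor}\sup_{[j,j+1]}\omega_1,\qquad u(s)=e^{-y(s+\psi(s))}.
\]
The function $u$ is non-increasing. Fix a large $s$, let $q=p(s+3)$ and $R=s+W+\psi(s+W)$, and define $r$ by $e^{-qr}=\EE[e^{-qR}]$. Then $r\in[s,s+3]$. Since $W\ge1$, (\ref{chi}) gives
\[
r\ge s+\gamma(q)+\psi(s)+\omega_1(s)-\omega_0(s).
\]
By the convexity of $y$ and by Jensen's inequality, since $p(r)\le q$,
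\[
\EE[u(s+W)]=\EE[e^{-y(R)}]\le e^{-y(r)}\,\EE[e^{-p(r)(R-r)}]\le e^{-y(r)}.
\]
By (\ref{translation}), we obtain $h(\EE[u(s+W)])\le e^{-y(r-\gamma(q)-\omega(s))}$, where $\omega$ depends neither on $\chi$ nor on $\omega_1$. With $\omega_1=\omega_0+\omega$, this reads
\[
h(\EE[u(s+W)])\le u(s).
\]

Consider $1-\prod(1-u(d))$, where $d$ runs over the death times of the living individuals. By the last inequality, it is a non-negative supermartingale along the successive deaths. Under $\Pf_s$ it starts from $u(s)$. If $N(t)\ge1/u(t)$, then at some moment at least $1/u(t)$ living individuals have $d\le t$, and the supermartingale exceeds $1/2$. The maximal inequality concludes the proof.
\end{proof}

Take $\chi=0$, shift time, and let $s\to\infty$. We find that, for any finite set of founders,
\begin{equation}\label{finite}
\limsup_{t\to\infty}\big(\Lambda(N(t))-t\big)<\infty,\quad\text{and so}\quad\liminf_{r\to\infty}\big(\tau(r)-r\big)>-\infty\qquad\text{a.s.}
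\end{equation}

\subsection{Lower bound}

For large $t$, define $\pi_t(s)=0$ if $s>t$, and
\[
\pi_t(s)=v(t)\vee h\big(\EE[\pi_t(s+W)]\big)\quad\text{if }s\le t.
\]
As $W\ge1$, this defines $\pi_t$ by backward induction, and $\pi_t$ is non-increasing. The \emph{cost} of going from $s$ to $t$ is
\[
c_t(s)=\inf\{x\ge0:\ v(s+x)\le\pi_t(s)\}.
\]
It is infinite for $s>t$, and at most $t-s$ for $s\le t$. A small cost forces the population to grow.

\begin{lemma}\label{transfer}
Let $s<t$ be large, $\eta>0$ and $r\ge s+c_t(s)+\eta$. For any finite set of founders,
\[
\PP\big(\tau(r)<\infty,\ \tau(t)>\tau(r)+t-s\big)\le64\exp\big(-e^{\eta p(s)}\big).
\]
\end{lemma}

\begin{proof}
Condition on $\mathcal G_{\tau(r)-1}$ and shift time so that $\tau(r)=s$. At least $1/v(r)$ living individuals are then due to die by time $s$. Mark each individual dying in $(t-3,t]$, independently, with probability $v(t)$.

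The family of an individual dying at $s'$, this individual included, contains a mark with probability at least $\pi_t(s')$. This follows by backward induction. For $s'\in(t-3,t]$, both terms in the definition of $\pi_t(s')$ are lower bounds. For $s'\le t-3$, the second term is a lower bound, and it is the larger one because $h(\PP(W\le3)v(t))\ge v(t)$.

By Lemma \ref{abel}-i), the probability that there is no mark is therefore at most $\exp(-\pi_t(s)/v(r))\le\exp(-e^{\eta p(s)})$. On the other hand, if $\tau(t)>t$, then fewer than $3/v(t)$ individuals die in $(t-3,t]$. Given the population, there is then no mark with probability at least $(1-v(t))^{3/v(t)}\ge1/64$.
\end{proof}

The next inequality reduces the estimation of costs to a problem about one random walk.

\begin{lemma}\label{key}
There are $s_*$ and a summable function $\omega_*$ such that $c_t(s)\le4$ for $s_*\le s\le t$, and
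\begin{equation}\label{keyineq}
c_t(s)\le\omega_*(s)-\frac1q\log\EE_q\big[e^{-q\,c_t(s+W)}\big]
\end{equation}
for all $s,t\ge s_*$ and all $q\in[p(s-20),p(s+1)]$.
\end{lemma}

\begin{proof}
Set $b=-q^{-1}\log\EE_q[e^{-qc_t(s+W)}]$ and $R=s+W+c_t(s+W)\in[s+1,\infty]$. Then $\EE[e^{-qR}]=e^{-q(s+\gamma(q)+b)}$.

The derivative of $v(r)$ with respect to $e^{-qr}$ is $e^{qr-y(r)}/q$, which is non-increasing in $r$ on $[s+1,\infty)$. Hence $v(r)$ is a convex function of $e^{-qr}$ for $r\in[s+1,\infty]$. Jensen's inequality gives
\[
\EE[\pi_t(s+W)]\ge\EE[v(R)]\ge v(s+\gamma(q)+b).
\]
Suppose that $b\le4$. Since $\gamma\circ p$ is slow, (\ref{translation}) yields $\pi_t(s)\ge v(s+b+\omega_*(s))$, with $\omega_*$ summable and independent of $t$ and $q$. So (\ref{keyineq}) holds whenever $b\le4$.

Let $M_j$ be the supremum of $c_t$ over $[t-3-j,t]\cap[s_*,\infty)$, so that $M_0\le3$. For $s\ge s_*$ in $[t-4-j,t-3-j)$, Lemma \ref{tilt}-i) gives
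\[
b\le M_j-q^{-1}\log\PP_q(W\le3+j)\le M_j+2^{-j-2},
\]
provided $s_*$ is large. We also take $s_*$ so large that the suprema of $\omega_*1_{[s_*,\infty)}$ over these unit intervals add up to at most $1/2$. By induction on $j$, we get $b\le4$ at each step and $M_j\le4$ for all $j$.

Finally, (\ref{keyineq}) is now trivial if $s\le t$ and $b>4$, and both of its sides are infinite if $s>t$.
\end{proof}

Put $\Omega(s,t)=\sum_{\lfloor s\rfloor\le j\le t}\sup_{[j,j+1]}\omega_*$. A random sequence $S_0=s,S_1,\dots$ is called \emph{admissible} up to a stopping time $\zeta$ if, for $j<\zeta$, the increment $S_{j+1}-S_j$ has conditional law $\PP_q$ for some $q\in[p(S_j-20),p(S_j+1)]$.

Let $q_0=p(s-20)$. By (\ref{keyineq}) and Jensen's inequality, the process $\exp(-q_0c_t(S_j)-q_0\sum_{i<j}\omega_*(S_i))$, stopped at $\zeta$, is a supermartingale. The sequence visits each interval $[j,j+1)$ at most once, and $c_t\le\eta$ on $[t-\eta,t]$. Therefore
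\begin{equation}\label{hit}
c_t(s)\le\Omega(s,t)+\eta+\frac1{p(s-20)}\log\frac1{\PP(S_\zeta\in[t-\eta,t])} .
\end{equation}
From now on $\eta_n=(\log\log n)^{-2}$. This choice and Lemma \ref{abel}-i) ensure that, as $n\to\infty$,
\begin{equation}\label{etan}
\sum_{i\ge0}\eta_{n^{2^i}}\to0,\qquad\frac{\log(1/\eta_n)}{p(n-20)}=o(\eta_n),\qquad\exp\big(-e^{\eta_np(n)}\big)=O(n^{-5}).
\end{equation}

\section{Desynchronised populations}\label{desync}

\subsection{Changing the phase}

The first lemma says that every level can be reached cheaply from \emph{some} earlier phase. The second one says that, when the test integral diverges, all phases can be reached cheaply from \emph{any} given phase.

\begin{lemma}\label{somephase}
For large $n$ and all $t\ge n+5$, there is $s\in[n,n+3]$ such that $c_t(s)\le\Omega(n,t)+2\eta_n$.
\end{lemma}

\begin{proof}
Let $S$ be the Markov chain started from $n$ whose increment from $s$ has law $\PP_{p(s)}$. For each $u\in[0,3]$, the sequence $S+u$ is admissible. To avoid $[t-3,t-1]$, the chain must make a jump larger than $2+j$ from $[t-4-j,t-3-j)$, for some $j\ge0$. By Lemma \ref{tilt}-i), this has probability at most $1/2$ when $n$ is large.

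If $S$ visits $[t-3,t-1]$, then $S+u$ visits $[t-\eta_n,t]$ for a set of $u\in[0,3]$ of measure at least $\eta_n$. By Fubini's theorem, for some deterministic $u$ this visit has probability at least $\eta_n/6$. We conclude by (\ref{hit}) and (\ref{etan}).
\end{proof}

\begin{lemma}\label{steer}
Assume that $I(\delta)=\infty$ for every $\delta$, and let $\eta>0$. For every large $s$, there is an interval $J(s)\subset(s,\infty)$ of length $8$ such that $c_t(s)\le\eta$ for all $t\in J(s)$.
\end{lemma}

\begin{proof}
Fix $\delta<1\wedge(\eta/12)$. Define $s_0=s$, $q_j=p(s_j-10)$ and $s_{j+1}=s_j+\beta(q_j)$. By Lemma \ref{abel}-ii), we have $\sum_jd_\delta(q_j)=\infty$. For large $s$ we may thus choose $n$ with $8\le\sum_{j<n}d_\delta(q_j)\le9$. For $|\lambda|\le\delta$ and $j\le n$, set
\[
s_j^\lambda=s+\sum_{i<j}\beta((1+\lambda)q_i).
\]
Then $|s_j^\lambda-s_j|\le9$. As $\lambda$ varies, the point $t=s_n^\lambda+2\delta$ covers an interval of length at least $8$.

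Fix $\lambda$ and this point $t$. Let $S$ start from $s$ and have independent increments of laws $\PP_{(1+\lambda)q_j}$. Stop it at the first index $\zeta$ such that $\zeta=n$ or $|S_\zeta-s_\zeta^\lambda|>\delta$. By Kolmogorov's inequality and Lemma \ref{tilt}-iii),
\[
\PP\Big(\max_{j\le n}|S_j-s_j^\lambda|>\delta\Big)\le\delta^{-2}\sum_{j<n}\sigma^2((1+\lambda)q_j)=o(1).
\]
Here and below, $o(1)$ refers to $s\to\infty$ and is uniform in $\lambda$. Let $\bar c=c_t\wedge4$, which equals $c_t$ on $[s,t]$. Off the event above we have $S_\zeta\in[t-3\delta,t]$, so that $\EE[\bar c(S_\zeta)]\le3\delta+o(1)$.

Let $j<\zeta$, and write $x=S_j$ and $q=q_j$. Then $q\in[p(x-20),p(x+1)]$ and $t-x\ge n-j+\delta$. Since $\bar c$ takes its largest value beyond $t$,
\[
\EE_q\big[e^{-qc_t(x+W)}\big]\ge\PP_q(W\le t-x)\,\EE_q\big[e^{-q\bar c(x+W)}\big].
\]
We insert this in (\ref{keyineq}) and use the entropy inequality $-\log\int e^{-f}\dd P\le\int f\,\dd Q+\mathrm{KL}(Q|P)$. With Lemma \ref{tilt}-ii), this gives
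\[
\bar c(x)\le\EE_{(1+\lambda)q}[\bar c(x+W)]+\delta\,d_\delta(q)+\omega_*(x)-q^{-1}\log\PP_q(W\le n-j+\delta).
\]
For large $s$, Lemma \ref{tilt}-i) bounds the last term by $\exp(-p(s-10)(n-j-1+\delta/2))$. The sum over $j$ of the last two terms is therefore $o(1)$. Summing over $j<\zeta$ and taking expectations, we find $c_t(s)\le3\delta+9\delta+o(1)$.
\end{proof}

\subsection{Proof of Theorem \ref{main}-i)}

We work on the survival event and set $T(r)=\tau(r)-r$. As $\tau$ is non-decreasing,
\begin{equation}\label{mono}
T(r)\le T(r')+r'-r\qquad\text{for }r\le r'.
\end{equation}

\emph{Step 1.} For each $t\in\eta_n\mathbb Z\cap[n+5,n^2+6]$, take $s$ from Lemma \ref{somephase}. Apply Lemma \ref{transfer} with $\eta=\eta_n$ and $r=s+\Omega(n,n^2+6)+3\eta_n$, which lies in $[n,n+5]$. It gives $T(t)\le T(r)+r-s$ outside an event of probability $O(n^{-5})$. By the Borel--Cantelli lemma and (\ref{mono}), almost surely for large $n$,
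\[
\sup_{[n,n^2+5]}T\le\sup_{[n,n+5]}T+\Omega(n,n^2+6)+4\eta_n .
\]
We iterate along $n,n^2,n^4,\dots$ and use (\ref{etan}). Almost surely,
\begin{equation}\label{persist}
\sup_{[n,\infty)}T\le\sup_{[n,n+5]}T+o(1)\qquad\text{as }n\to\infty .
\end{equation}

\emph{Step 2.} Fix $\eta\in(0,1)$. Apply Lemmas \ref{steer} and \ref{transfer} to all large $s\in\eta\mathbb Z$ and all $t\in\eta\mathbb Z\cap J(s)$, with $r=s+2\eta$. The exceptional probabilities have a finite sum. Hence, almost surely, $T(t)\le T(s+2\eta)+2\eta$ for all such pairs with $s$ large.

Each $J(s)$ contains an interval $[n,n+6]$ with $n$ an integer. By (\ref{mono}) and (\ref{persist}),
\[
\limsup_{r\to\infty}T(r)\le\liminf_{s\to\infty,\ s\in\eta\mathbb Z}T(s)+3\eta\le\liminf_{r\to\infty}T(r)+4\eta .
\]
So $T$ has a limit $T(\infty)$, which is finite by (\ref{finite}) and (\ref{persist}).

\emph{Step 3.} We have $N(t)\ge1/v(r)$ if and only if $\tau(r)\le t$. Lemma \ref{abel}-iii) then gives $\Lambda(N(t))-t\to-T(\infty)$. By (\ref{ratio}), $N(t)=o(N(t+1))$, and Lemma \ref{NZ} yields
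\[
\Lambda(Z_t)-t\longrightarrow Y:=1-T(\infty).
\]
On extinction the limit is $-\infty$, because $\Lambda(0)=0$.

If $W$ is the lifetime of the ancestor, then $Y+W$ is independent of $W$. So $Y$ has no atom in $\mathbb R$, and the finite $Y_i$ are almost surely distinct. By (\ref{ratio}), the inequality $Y_j<Y_i$ implies $Z^j_t/Z^i_t\to0$. All the remaining assertions follow. \qed

\section{Synchronised populations}\label{sync}

In Sections \ref{profile} to \ref{proofii}, we fix $\delta\in(0,1)$ such that $I(\delta)<\infty$. Choose a large $t_0$ and set
\[
t_{n+1}=t_n+\beta(p(t_n)).
\]
The increments lie in $[1,2]$ and tend to $1$. By Lemma \ref{abel}-ii), we have $\sum_nd_\delta(p(t_n))<\infty$.

\subsection{Convergence towards a profile}\label{profile}

Put $\tau_n(r)=\tau(t_n+r)-t_n$, which is non-decreasing in $r$.

\begin{lemma}\label{samephase}
Let $\eta>0$. With a probability tending to $1$ as $n_0\to\infty$, uniformly over all finite sets of founders,
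\begin{equation}\label{almostmono}
\tau_{n'}(r)\le\tau_n(r+\eta)+\eta\qquad\text{for all }n'>n\ge n_0\text{ and }r\in[1,8].
\end{equation}
\end{lemma}

\begin{proof}
Set
\[
b_n=\eta_n+\sum_{n\le j\le n^2}d_\delta(p(t_j))+\Omega(t_n,t_{n^2}+10).
\]
By (\ref{etan}), we have $\sum_{i\ge0}b_{n^{2^i}}\to0$. Let $n<n'\le n^2$. Take independent variables $W_j$ of laws $\PP_{p(t_j)}$, and put $M_j=\sum_{n\le i<j}(W_i-\beta(p(t_i)))$. For $\lambda=\delta p(t_n)$, Lemma \ref{tilt}-ii) shows that the processes
\[
\exp\Big(\pm\lambda M_j-\lambda\sum_{n\le i<j}d_\delta(p(t_i))\Big)
\]
are supermartingales. Hence $\PP(\max_{n\le j\le n'}|M_j|>b_n)\le2e^{-\lambda\eta_n}\le1/2$ for large $n$.

Let $r\in[1,10]$, $s=t_n+r-b_n$ and $t=t_{n'}+r$. The sequence $(t_j+r-b_n+M_j)_{j\ge n}$ starts from $s$ and is admissible as long as $|M_j|\le b_n$. With probability at least $1/2$ it remains so and ends in $[t-2b_n,t]$ at $j=n'$. By (\ref{hit}), we get $c_t(s)\le3b_n$. Lemma \ref{transfer}, used with $\eta_n$ at the level $t_n+r+3b_n$, gives
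\[
\tau_{n'}(r)\le\tau_n(r+3b_n)+b_n
\]
outside an event of probability $O(n^{-5})$.

Take a union bound over $n\ge n_0$, over $n'$ and over $r\in\eta_n\mathbb Z\cap[1,10]$. By monotonicity, with probability tending to $1$, we have $\tau_{n'}(r)\le\tau_n(r+4b_n)+b_n$ for all $n_0\le n<n'\le n^2$ and $r\in[1,9]$. It remains to iterate along $n,n^2,n^4,\dots$
\end{proof}

\begin{proposition}\label{limit}
Consider a finite set of founders. Almost surely on survival, there is a finite, non-decreasing, right-continuous function $\Phi^\circ$, with $\Phi^\circ(u+1)=\Phi^\circ(u)+1$, such that
\[
\Lambda(N(t_n+u))-t_n\to\Phi^\circ(u)
\]
at each continuity point $u$ of $\Phi^\circ$.
\end{proposition}

\begin{proof}
By Lemma \ref{samephase}, almost surely $\limsup_n\tau_n(r)\le\liminf_n\tau_n(r+\eta)+\eta$ for all $r\in[1,8]$ and $\eta>0$. On survival, both the upper and the lower limits are finite on $[1,8]$, by (\ref{almostmono}) and (\ref{finite}). So $\tau_n(r)$ converges at every continuity point $r\in(1,8)$ of the monotone function $\liminf_n\tau_n$.

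We also have $\tau_n(r+t_{n+1}-t_n)=\tau_{n+1}(r)+t_{n+1}-t_n$. The convergence thus extends to all real $r$ outside a countable set, and the limit satisfies $\tau_\infty(r+1)=\tau_\infty(r)+1$. Let $\Phi^\circ$ be the right-continuous inverse of $\tau_\infty$. The claim follows, since $N(t_n+u)\ge1/v(t_n+r)$ if and only if $\tau_n(r)\le u$.
\end{proof}

We call $\Phi^\circ$ the \emph{profile}, and set $\Phi^\circ\equiv-\infty$ on extinction. Delaying a family by $x$ turns its profile into $\Phi^\circ(\cdot-x)$. The profile of a finite union of families is the maximum of their profiles.

\subsection{Peaks}

We now show that an exceptionally successful founder has its largest advance near the phase of its own death. Put $c_0=\delta/200$.

\begin{lemma}\label{peak}
Let $0<\eta\le c_0/4$ and $s=t_n+\rho$. As $n\to\infty$, uniformly in $\rho\in[2,4]$,
\begin{gather}
\Pf_s\big(\Phi^\circ(\rho+\eta)\ge\rho-\eta\big)\ge v(s)/4\quad\text{eventually},\label{peaklow}\\
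\Pf_s\big(\exists u:\ \Phi^\circ(u)>u+\eta-c_0(1-\cos2\pi(u-\rho))\big)=o(v(s)).\label{peakup}
\end{gather}
\end{lemma}

\begin{proof}
Start from $\lceil1/v(s)\rceil$ founders dying at time $s$, so that $\tau_n(\rho)\le\rho$. By Lemma \ref{samephase}, with probability at least $1/2$ we have $\tau_{n'}(\rho-\eta)\le\rho+\eta$ for all $n'>n$. One of the founders then satisfies $\Phi^\circ(\rho+\eta)\ge\rho-\eta$. A union bound gives (\ref{peaklow}).

Let $\theta$ be the piecewise linear function with $\theta(t_j)=j$. Set
\[
\varphi(u)=\eta-c_0(1-\cos2\pi(u-\rho)),\qquad\chi=\varphi\circ\theta .
\]
The functions $|\varphi|$, $|\varphi'|$ and $|\varphi''|$ are at most $\delta/5$, and $\theta'\le1$. We check (\ref{chi}) at a large time $t$. Let $q=p(t+3)$ and $\Delta=W-\beta(q)\ge-1$.

Since $\beta\circ p$ is slow, we have $\theta'=1/\beta(q)+O(\omega(t))$ on $[t,t+3]$. So $\theta(t+W)=\theta(t)+1+\Delta/\beta(q)+O(\omega(t))$ when $|\Delta|\le1$. We use periodicity and Taylor's formula in this case, and the Lipschitz bound on $\chi$ when $\Delta>1$. With $\lambda=\varphi'(\theta(t))/\beta(q)$, this gives
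\[
\chi(t+W)\ge\chi(t)+\lambda\Delta-\tfrac{2\delta}5\,(\Delta^2\wedge|\Delta|)-\omega(t).
\]
Now $x^2\wedge|x|\le\log\cosh(2x)$ for all real $x$. As $2\delta q/5\ge1$, it follows that
\[
\tfrac{2\delta q}5\,(\Delta^2\wedge|\Delta|)\le\log\cosh(4\delta q\Delta/5).
\]
Since $|\lambda|\le\delta/5$, Lemma \ref{tilt}-ii) yields
\[
\EE_q\big[e^{-q(\chi(t+W)-\chi(t))}\big]\le e^{q\omega(t)}\,\EE_q\big[e^{-q\lambda\Delta}\cosh(4\delta q\Delta/5)\big]\le e^{q(\omega(t)+\delta d_\delta(q))}.
\]
The function $d_\delta\circ p$ is summable, so (\ref{chi}) holds with an $\omega_0$ which does not depend on $\rho$.

Finally, $\theta(t_j+u)=j+u+o(1)$ locally uniformly in $u$. Hence $\chi(s)=\eta+o(1)$, and the event in (\ref{peakup}) is contained in that of Lemma \ref{upper}. Its probability is eventually at most $2e^{-y(s+\eta/2)}$. This is $o(v(s))$ by Lemma \ref{abel}-iii) and (\ref{ratio}).
\end{proof}

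\subsection{Proof of Theorem \ref{main}-ii)}\label{proofii}

Let $\Phi^\circ_i$ be the profile of the ancestor $i$, and $\Phi_i=\Phi_i^\circ+1$. On survival, at a continuity point $u$, Proposition \ref{limit} and (\ref{ratio}) give $N(t_n+u)=o(N(t_n+u+1))$. Lemma \ref{NZ} then shows that $\Lambda(Z^i_{t_n+u})-t_n\to\Phi_i(u)$. The limit for $X(k)$ follows.

\medskip
\emph{Proof of} a). It remains to see that $\Phi^\circ(u)-u$ is not constant. Let $Y^+$ and $Y^-$ be its supremum and its infimum, and take $\eta=c_0/4$. By Lemma \ref{peak}, we have $\Pf_s(Y^->-7\eta)\le\Pf_s(Y^+\ge-2\eta)$ for large $s$. A delay by $x$ subtracts $x$ from $Y^\pm$. So, for every real $b$ and all large $s$,
\begin{equation}\label{tails}
\Pf_s(Y^->b-5\eta)\le\Pf_s(Y^+\ge b).
\end{equation}
Let $E_b=\{b-5\eta<Y^-=Y^+<b\}$. It suffices to prove that $\PP(E_b)=0$ for every $b$.

Index by $w$ the individuals alive at an integer time $t$. Let $d_w$ be their death times, and $Y_w^\pm$ the variables attached to their families. The finite $Y_w^+$ are almost surely distinct, as one sees by conditioning on everything except the lifetime of one individual. The profile $\Phi^\circ$ is the maximum of the profiles of these families. On $E_b$, only the family with the largest $Y^+_w$ can attain this maximum at any point. That family therefore satisfies $Y_w^-=Y^->b-5\eta$. By (\ref{tails}), for large $t$,
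\[
\PP(E_b\,|\,\mathcal G_t)\le\sum_w\Pf_{d_w}(Y^+\ge b)\le-\log\prod_w\Pf_{d_w}(Y^+<b)=-\log\PP(Y^+<b\,|\,\mathcal G_t).
\]
By L\'evy's zero-one law, almost surely on $E_b$ the left side tends to $1$ and the right side tends to $0$. Hence $\PP(E_b)=0$.

\medskip
\emph{Proof of} b). Choose distinct points $w_1,\dots,w_k\in[1,3/2]$ in the support of $W$, and set $\rho_i=w_i+1$. Take $\eta\le c_0/4$ so small that
\[
c_0\big(1-\cos2\pi(\rho_i-\rho_j+4\eta)\big)>6\eta\qquad\text{for all }i\ne j.
\]
By Lemma \ref{peak}, we may fix $n$ such that, for each $i$, a founder dying at $t_n+\rho_i$ has a positive probability of satisfying the event in (\ref{peaklow}) but not the one in (\ref{peakup}), with $\rho=\rho_i$.

The event in b) is invariant under time shifts, so we may let the ancestors be born at time $t_n+1$. With positive probability, two things happen for every $i$. The lifetime of the ancestor $i$ is within $\eta$ of $w_i$, and its family, shifted so that the ancestor dies at $t_n+\rho_i$, has the property above. Then, for $j\ne i$ and $u\in[\rho_i+2\eta,\rho_i+3\eta]$,
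\[
\Phi^\circ_j(u)\le\rho_i+5\eta-c_0\big(1-\cos2\pi(\rho_i-\rho_j+4\eta)\big)<\rho_i-\eta\le\Phi^\circ_i(u).
\]
Take for $u$ a common continuity point of the profiles. By (\ref{ratio}), along the times $t_{n'}+u$ the share of the ancestor $i$ tends to $1$, and all other shares tend to $0$. As $i$ is arbitrary, b) follows.

\medskip
\emph{Proof of} c). Let $U_i(r)=\inf\{u:\Phi_i(u)\ge r\}$, so that $U_i(r+1)=U_i(r)+1$. The variable $U_i(r)$ is the sum of the lifetime of the ancestor $i$ and of an independent variable. For fixed $r$, the finite $U_i(r)$ are thus almost surely distinct. By Fubini's theorem and monotonicity, almost surely on survival, almost every $r$ has the following property: $\min_{i\le k}U_i(r)$ is attained at a unique index $\mathsf e=\mathsf e(r)$, and $U_{\mathsf e}$ is continuous at $r$.

Take a continuity point $u$ of $\Phi_{\mathsf e}$ with $U_{\mathsf e}(r)<u<\min_{j\ne\mathsf e}U_j(r)$. Then $\Phi_{\mathsf e}(u)>r$, so that $T_n(r)\le t_n+u$ for large $n$. For $j\ne\mathsf e$ and small $\eta>0$, we have $\Phi_j(u+\eta)<r$. By the monotonicity of $N$, Lemma \ref{NZ} and (\ref{ratio}),
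\[
\sup_{t\le t_n+u}Z^j_t=o\big(\Lambda^{-1}(t_n+r)\big).
\]
The total population at time $T_n(r)$ is at least $\Lambda^{-1}(t_n+r)$. Hence the share of $\mathsf e$ tends to $1$. \qed

\subsection{Explicit tests and Neveu's offspring law}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $\nu>0$ be the index of regular variation. By Karamata's theorem, $\EE[e^{-q(W-1)}]$ varies regularly at infinity with index $-\nu$. Its derivative is monotone, so the monotone density theorem gives $\beta(q)-1\sim\nu/q$ (see \cite[Section 1.7]{BGT}). Thus $d_\delta(q)\asymp1/q$ for every $\delta$. Since $\alpha(x)\sim\log m(x)$, the integral $I(\delta)$ is finite exactly when $\int^\infty x^{-1}(\log m(x))^{-2}\dd x$ is finite.
\end{proof}

In the two classical cases below, the regime does not depend on the lifetime law.

\begin{example}\label{power}
Assume that $\varepsilon(\infty)=1-b>0$, as happens when $\PP(\xi>n)=n^{-b}$ with $0<b<1$. By Step 1 of the proof of Lemma \ref{abel}, the function $p$ grows exponentially, in the sense that $(1+\delta)p(t)\le(1-\delta)p(t+C)$. Then
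\[
d_\delta(p(t))\le\beta((1-\delta)p(t))-\beta((1-\delta)p(t+C)),
\]
which is summable. The population is always synchronised, whether or not the lifetimes $W-1$ would lead to explosion. Here $\Lambda(z^\lambda)-\Lambda(z)\to\log\lambda/\log(1/b)$ for every $\lambda>0$. Hence, almost surely on survival, at the continuity points of $\Phi$,
\[
\frac{\log Z_{t_n+u}}{\log\Lambda^{-1}(t_n)}\underset{n\to\infty}{\longrightarrow}b^{-\Phi(u)}.
\]
This is an age-dependent form of the double exponential growth found by Davies \cite{Davies}, with a random function in place of his random constant.
\end{example}

\begin{example}
The law $\PP(\xi>n)=1/n$, $n\ge1$, satisfies $u-h(u)=u\log u$. It is the discrete counterpart of Neveu's branching mechanism, the leading example of \cite{FM}. More generally, assume (H1), (H2) and $m(x)\le(\log x)^C$ for large $x$. Then $\alpha(x)\le C\log\log x$, and Lemma \ref{tilt}-iii) gives $d_\delta(\alpha(x))\ge(\log x)^{-o(1)}$. Hence $I(\delta)=\infty$ for every $\delta$. For these offspring laws, the description of Foucart and Ma by records and super-individuals holds for every continuous lifetime law bounded away from zero.
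\end{example}

\end{document}
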